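# Undecidability of the separation of automatic relations, and a proof that monomial B-terms cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barceló, Figueira and Morvan asked whether one can decide if two automatic relations are separated by a recognisable relation, or equivalently, if an automatic graph has a finite colouring with regular colour classes. We prove that one cannot. The problem is $\Sigma^0_1$-complete, even for bipartite graphs that are promised to have either a star-free 2-colouring or no regular colouring at all. In contrast, automatic graphs of bounded degree are always regularly colourable. The proof converts the Closed Tape Language certificates used to determine the fifth Busy Beaver value into colourings. Using a closed language with integer weights, we also prove one direction of Nakano's conjecture on B-terms: for every $n$, iterated right application of $B^nB$ enters a cycle.

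## 1 Introduction

### 1.1 Main Result

When can two relations on words be told apart by inspecting each word on its own? How many colours does a finite automaton need to colour a graph? Can we find out whether any number is enough?

A relation on words is *automatic* if a finite automaton accepts it while reading both words in parallel. It is *recognisable* if it is a finite union of products $K\times L$ of regular languages. The *recognisable separability problem* asks, for automatic relations $R_1$ and $R_2$, whether some recognisable relation contains $R_1$ and is disjoint from $R_2$.

In 2023, Barceló, Figueira and Morvan [1] showed that this problem is equivalent to asking whether an automatic graph has a *regular colouring*: a proper colouring with finitely many colours, each colour class being a regular language. They proved undecidability when the number of products, or of colours, is a fixed $k\ge2$. They left the problem itself open; see also [10]. Our main result settles it.

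**Theorem 1.1.** Recognisable separability of automatic relations is undecidable. It is $\Sigma^0_1$-complete, even when $R_2$ is the identity relation.

This follows from a gap theorem that treats all numbers of colours at once.

**Theorem 1.2.** From a Turing machine $\mathcal M$ one can compute a bipartite automatic graph $G_{\mathcal M}$, whose edges join words of equal length, such that:

1. If $\mathcal M$ halts from the blank tape, then $G_{\mathcal M}$ has a 2-colouring with star-free colour classes.
2. Otherwise, $G_{\mathcal M}$ has no regular colouring with any number of colours.

Every vertex of $G_{\mathcal M}$ has finite degree. Unbounded degrees cannot be avoided:

**Theorem 1.3.** Every automatic graph of maximum degree at most $\Delta$ has a regular colouring with $\Delta+1$ colours.

Our tool is the Closed Tape Language (CTL) method from the determination of the fifth Busy Beaver value [2]. That method traps the run of a machine inside a simpler set of configurations that is closed under steps. Its weighted version also settles a question in combinatory logic.

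Let $B=\lambda fgx.f(gx)$. A *B-term* is a term built from $B$ by application. The *monomials* are $B^0B=B$ and $B^{n+1}B=B(B^nB)$. A term $X$ has the *$\rho$-property* if the sequence $X,\ XX,\ XXX,\dots$, with application associating to the left, repeats a term up to $\beta\eta$-equality. Nakano conjectured that a B-term has this property if and only if it is equal to a monomial [6]. The "if" direction had been checked by computer for $n\le6$, the last case taking some $10^{12}$ steps.

**Theorem 1.4.** For every $n\ge0$, the monomial $B^nB$ has the $\rho$-property.

We do not prove the "only if" direction. To the best of our knowledge, Theorems 1.1–1.4 are new.

| Question about an automatic graph | Status |
|---|---|
| Is the edge relation recognisable? | Decidable [3] |
| Is there a regular $k$-colouring, for fixed $k\ge2$? | Undecidable [1] |
| Is there a regular colouring? | **Undecidable (Theorem 1.2)** |
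| Same, for graphs of bounded degree | **Always yes (Theorem 1.3)** |

*Table 1. Landscape of the problem, with new results in bold.*

**Challenges.** Undecidability for each fixed $k$ does not settle the problem, since a graph with no regular $k$-colouring may have a regular $(k+1)$-colouring. With two colours, one can follow a long path and derive a contradiction from parity. With arbitrarily many colours, we must exhibit, for each finite automaton, a *single edge* whose two ends it confuses. A whole computation therefore has to fit inside one edge, although the edge relation can only compare letters at the same position.

**Related Work.** The CTL method is attributed in [2] to Marxen and Buntrock, and was first documented by Ligocki. The closest earlier work is [1], which already links regular colourings to regular sets of Turing machine configurations. Separability by recognisable relations is decidable for rational subsets of $A^*\times\mathbb N^m$ [4]. Separability by regular languages is undecidable for context-free languages [12] and for visibly pushdown languages [8]. The idea of hiding structure from a finite automaton by padding comes from [8].

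Theorem 1.3 adapts the first-difference colouring of Cole and Vishkin [5]. For B-terms, Ikebuchi and Nakano [6] describe normal forms by trees, and use closed sets of trees to show that some non-monomials do *not* cycle.

**Structure of the proof.** If a system has no regular CTL certificate, then every finite automaton admits a *pseudo-run* to a forbidden configuration. This is a run that may also jump between configurations that the automaton confuses (Section 3). We write the pseudo-run twice, shifting the second copy by one configuration (Section 4). The edge relation compares the two copies position by position and checks the true steps. The automaton reads each copy on its own and, because of the jumps, sees the same thing twice. Conversely, a certificate detects the shift and gives a 2-colouring.

Sections 5 and 6 treat bounded degree and B-terms, and can be read independently. Section 7 assembles the proofs.

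### 1.2 Discussion

**Regular and irregular systems.** In [2], a machine is called irregular if no regular closed language proves it nonhalting. Theorem 4.3 turns this distinction into a property of graphs. Our graph $G_{\mathcal M}$ is always 2-coloured by a certificate that compares two counters, in the manner of the weighted certificates of [2]. It is regularly colourable exactly when that certificate can be replaced by a regular one.

**Palindromes.** Let $E$ be the edge relation of $G_{\mathcal M}$, let $\dagger$ be a new letter, and write $\tilde v$ for the reversal of $v$. The languages $\{u\dagger\tilde v:(u,v)\in E\}$ and $\{v\dagger\tilde v\}$ are separable by a regular language if and only if $\mathcal M$ halts.

Indeed, a morphism recognising a separator must distinguish $u$ from $v$ on every edge, so it gives a regular colouring. Conversely, a regular 2-colouring gives the separator "$u$ and $v$ have different colours". If the right halves are written in a second copy of the alphabet, both languages are visibly pushdown with a single turn. So the undecidability result of [8] holds for one-turn languages, one of which is just the marked palindromes.

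### 1.3 Future Work

We leave three questions open. (i) Is the graph of every automatic function without fixed points regularly colourable? Theorem 1.3 covers functions whose preimages have bounded size. (ii) Does the "only if" direction of Nakano's conjecture hold? (iii) Can the bound $(n+2)^{2n+4}$ of Lemma 6.3 be replaced by a polynomial?

## 2 Automatic graphs

For words $u,v\in\Sigma^*$, the *convolution* $u\otimes v$ is the word of pairs obtained by writing $u$ above $v$ and padding the shorter one on the right with $\bot$. A relation $R$ is *automatic* if $\{u\otimes v:(u,v)\in R\}$ is regular.

An *automatic graph* has vertex set $\Sigma^*$ and an irreflexive automatic edge relation $E$. We ignore the direction of edges when speaking of colourings and degrees. Restricting the vertex set to a regular language would change nothing, since the other words can be kept as isolated vertices.

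We use the following standard facts [7, 11].

- **(F1)** Finitely many regular languages are all recognised by one morphism $h$ from $\Sigma^*$ to a finite monoid: membership of $u$ depends only on $h(u)$. There is an integer $\omega\ge1$ such that $z^r=z^{r'}$ for every element $z$ of the monoid, whenever $r,r'\ge\omega$ and $r\equiv r'\pmod\omega$.
- **(F2)** A relation that is first-order definable from automatic relations is automatic.
- **(F3)** A language is regular if and only if it is definable in monadic second-order (MSO) logic over positions. It is star-free if and only if it is first-order definable over positions.

**Lemma 2.1** (see [1]). For an automatic graph with edge relation $E$, the following are equivalent.

1. The graph has a regular colouring.
2. Some morphism $h$ to a finite monoid satisfies $h(u)\ne h(v)$ for all $(u,v)\in E$.
3. Some recognisable relation contains $E$ and is disjoint from the identity.

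*Proof.* Given a colouring, take the union of the products $K\times K'$ over distinct colour classes. This proves $1\Rightarrow3$.

Given a separator $S$, let $h$ recognise all the languages in its products. If $(u,v)\in E$ and $h(u)=h(v)$, then $(u,u)\in S$, which is impossible. This proves $3\Rightarrow2$.

For $2\Rightarrow1$, colour $u$ by $h(u)$. ∎

## 3 Closed languages

### 3.1 Certificates and pseudo-runs

**Definition 3.1.** A *system* $\mathcal S$ consists of an alphabet $\Gamma$, a reflexive and symmetric automatic relation $\leftrightarrow$ on $\Gamma^*$, a start word $s$, and a regular set $F$ of forbidden words. A *certificate* for $\mathcal S$ is a language $C\subseteq\Gamma^*$ such that:

1. $s\in C$;
2. if $x\in C$ and $x\leftrightarrow y$, then $y\in C$;
3. $C\cap F=\emptyset$.

These are the CTL conditions of [2], with steps allowed in both directions.

Let $\sim$ be an equivalence relation on $\Gamma^*$. A *pseudo-run* for $\sim$ is a chain
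$$s=x_0\sim y_0\leftrightarrow x_1\sim y_1\leftrightarrow\cdots\leftrightarrow x_m\sim y_m .$$
It is *bad* if $m\ge1$ and $x_m\in F$.

**Lemma 3.2.** Suppose that $\mathcal S$ has no regular certificate. If $\sim$ has finitely many classes, all regular, then there is a bad pseudo-run for $\sim$.

*Proof.* Let $C$ be the set of last words $y_m$ of pseudo-runs. It is a union of classes, so it is regular. It contains $s$. It is closed under $\leftrightarrow$, because a pseudo-run ending in $y_m$ can be extended by $y_m\leftrightarrow x\sim x$.

As $C$ is not a certificate, some pseudo-run ends in $y_m\in F$. Extending it by $x_{m+1}=y_{m+1}=y_m$ makes it bad. ∎

### 3.2 Turing machines

Let $\mathcal M$ be a deterministic Turing machine. We write a configuration as the visited part of the tape, with the state inserted before the scanned cell. A blank is added whenever the head enters a new cell, and nothing is ever deleted. The successor relation $c\to c'$ is then automatic and never shortens a word. Let $c_0$ be the initial configuration on the blank tape. Halting configurations have no successor.

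Take two new letters $a$ and $b$. The system $\mathcal S_{\mathcal M}$ has start word $s=c_0$ and forbidden set $F=\{c_0a^i:i\ge1\}$. Its relation $\leftrightarrow$ is the reflexive and symmetric closure of the moves
$$c\,a^ib^j\ \longmapsto\ c'\,a^{i+1}b^{j+1}\qquad(c\to c',\ \ i,j\ge0).\tag{3.1}$$
These moves displace letters by a bounded distance, so $\leftrightarrow$ is automatic.

**Lemma 3.3.**

1. $\mathcal S_{\mathcal M}$ always has a certificate.
2. If $\mathcal M$ halts, then $\mathcal S_{\mathcal M}$ has a finite certificate.
3. If $\mathcal M$ does not halt, then $\mathcal S_{\mathcal M}$ has no regular certificate.

*Proof.* 1. The words with equally many $a$'s and $b$'s form a certificate.

2. Suppose that $\mathcal M$ halts in configuration $c_T$ after $T$ steps. Put
$$C=\{c\,a^ib^i:\ 0\le i\le T\text{ and }c\to^{T-i}c_T\}.$$
This set is finite, since $|c|\le|c_T|$ for each of its words. It contains $s$ and is disjoint from $F$.

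Consider a move (3.1). If its source is in $C$, then $i=j$, and $i<T$ because $c_T$ has no successor. By determinism $c'\to^{T-i-1}c_T$, so the target is in $C$. If the target is in $C$, then $i=j<T$ and $c\to^{T-i}c_T$, so the source is in $C$.

3. Let $c_0\to c_1\to\cdots$ be the infinite run, and suppose that $C$ is a regular certificate. Take $\omega$ from (F1) for a morphism recognising $C$. Moving forwards $\omega$ times gives $c_\omega a^\omega b^\omega\in C$. Hence $c_\omega a^{2\omega}b^\omega\in C$. Moving backwards $\omega$ times gives $c_0a^\omega\in C$, and this word is forbidden. ∎

## 4 Conveyor graphs

### 4.1 Construction

Fix a system $\mathcal S$, and let $\Sigma$ be $\Gamma$ together with four new letters $\square,\diamond,\#_0,\#_1$. A *block* is a word
$$x\,\diamond^r\,\#_e\qquad(x\in\Gamma^*,\ r\ge0,\ e\in\{0,1\}).$$
We call $x$ its *content* and $e$ its *label*. A concatenation of blocks splits into blocks in only one way.

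The *conveyor graph* $G(\mathcal S)$ has vertex set $\Sigma^*$. Its edges are the pairs $(u,v)$ of the form
$$\begin{array}{rccccccc}
u=&\square^p&\beta_0&\beta_1&\cdots&\beta_m&\square^{|\gamma_{m+1}|}&\square^q\\
v=&\square^p&\square^{|\beta_0|}&\gamma_1&\cdots&\gamma_m&\gamma_{m+1}&\square^q
\end{array}\tag{4.1}$$
where $p,q\ge0$, $m\ge1$, and the $\beta_i$ and $\gamma_i$ are blocks satisfying:

- **(E1)** The content of $\beta_0$ is $s$, and the content of $\beta_m$ is in $F$.
- **(E2)** For $1\le i\le m$, the blocks $\beta_i$ and $\gamma_i$ have the same length, and their contents are related by $\leftrightarrow$.
- **(E3)** Modulo 2, the label of $\beta_i$ is $i$ and the label of $\gamma_i$ is $i-1$.

The two words in each column of (4.1) have equal length, so $|u|=|v|$. The words $u$ and $v$ differ at position $p+1$, so there are no loops.

The edge relation is automatic, and an automaton for it can be computed from $\mathcal S$. On each column $(\beta_i,\gamma_i)$, the automaton simulates the one for $\leftrightarrow$, treating $\diamond$ as padding. The remaining conditions on contents, labels and the outer columns are regular.

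### 4.2 Correctness

For $C\subseteq\Gamma^*$, define a colouring $\chi_C:\Sigma^*\to\{0,1\}$ as follows. Suppose that $w$ is a sequence of blocks surrounded by $\square$'s, and that some block has content outside $C$. Then $\chi_C(w)$ is the label of the leftmost such block. In all other cases $\chi_C(w)=0$.

**Lemma 4.1.** If $C$ is a certificate, then $\chi_C$ is a proper colouring of $G(\mathcal S)$. Its classes are regular if $C$ is regular, and star-free if $C$ is star-free.

*Proof.* Consider an edge (4.1). By (E1), the content of $\beta_0$ is in $C$ and that of $\beta_m$ is not. Let $i\in\{1,\dots,m\}$ be least such that the content of $\beta_i$ is outside $C$.

By (E2), closure and symmetry, for each $1\le j\le m$ the contents of $\beta_j$ and $\gamma_j$ are either both in $C$ or both outside it. So $\gamma_i$ is the leftmost block of $v$ with content outside $C$. By (E3), $\beta_i$ and $\gamma_i$ have different labels, so $\chi_C(u)\ne\chi_C(v)$.

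The shape of $w$, and the positions occupied by the content of each block, are first-order definable. A formula for $C$ can be relativised to those positions. The last claim follows from (F3). ∎

**Lemma 4.2.** Suppose that $\mathcal S$ has no regular certificate. Then for every morphism $h$ from $\Sigma^*$ to a finite monoid, $G(\mathcal S)$ has an edge $(u,v)$ with $h(u)=h(v)$.

*Proof.* Take $\omega$ as in (F1). For $x,y\in\Gamma^*$, write $x\sim y$ if $h(x)=h(y)$ and $|x|\equiv|y|\pmod\omega$. Lemma 3.2 gives a bad pseudo-run
$$s=x_0\sim y_0\leftrightarrow x_1\sim y_1\leftrightarrow\cdots\leftrightarrow x_m\sim y_m .$$
Choose a multiple $L$ of $\omega$ that exceeds $\omega+|z|$ for every word $z$ in this chain. For $0\le i\le m$, define two blocks of length $L$:
$$\beta_i=x_i\,\diamond^{L-1-|x_i|}\,\#_{i\bmod2},\qquad
\gamma_{i+1}=y_i\,\diamond^{L-1-|y_i|}\,\#_{i\bmod2}.$$
Put
$$u=\square^{L}\,\beta_0\beta_1\cdots\beta_m\,\square^{2L},\qquad
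v=\square^{2L}\,\gamma_1\gamma_2\cdots\gamma_{m+1}\,\square^{L}.$$

The pair $(u,v)$ has the form (4.1) with $p=q=L$. Condition (E1) holds because the pseudo-run is bad. Condition (E2) holds because $\beta_i$ and $\gamma_i$ have contents $x_i$ and $y_{i-1}$. Condition (E3) holds by construction. So $(u,v)$ is an edge.

Now compare $\beta_i$ with $\gamma_{i+1}$. Their contents have the same image under $h$, and their labels are equal. Their numbers of $\diamond$'s are at least $\omega$ and are congruent modulo $\omega$. Hence $h(\beta_i)=h(\gamma_{i+1})$. We also have $h(\square^L)=h(\square^{2L})$. Multiplying these equalities gives $h(u)=h(v)$. ∎

Together with Lemma 2.1, these two lemmas give an exact correspondence.

**Theorem 4.3.** For every system $\mathcal S$, the following are equivalent.

1. $\mathcal S$ has a regular certificate.
2. $G(\mathcal S)$ has a regular 2-colouring.
3. $G(\mathcal S)$ has a regular colouring.

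## 5 Graphs of bounded degree

**Lemma 5.1.** Every automatic graph of bounded degree has a regular colouring.

*Proof.* Let $\Delta$ bound the degrees, and replace $E$ by its symmetric closure. By appending an end marker to every vertex, we may assume that no non-isolated vertex is a proper prefix of another. The longest common prefix $u\wedge v$ of two adjacent vertices is then a proper prefix of both. Let $\mathcal A$ be a deterministic automaton with $Q$ states that accepts the convolutions of the edges.

For a word $w$, let $P(w)$ be the set of proper prefixes of $w$ that are equal to $u\wedge v$ for some edge $(u,v)$ such that $u$ begins with $w$.

*The sets $P(w)$ have at most $\Delta Q$ elements.* For each element of $P(w)$, choose a witnessing edge $(u,v)$ and record the state of $\mathcal A$ after the first $|w|$ letters of $u\otimes v$. Suppose that $r$ distinct elements $w_1,\dots,w_r$, with witnesses $(u_i,v_i)$, record the same state.

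Replace the first $|w|$ letters of $u_1\otimes v_1$ by those of $u_i\otimes v_i$. The result is accepted, and its upper word is still $u_1$. So it encodes an edge $(u_1,v_i')$. Since $|w_i|<|w|$, we have $u_1\wedge v_i'=w_i$. Thus $u_1$ has $r$ distinct neighbours, and $r\le\Delta$.

*The colouring.* By induction on $|w|$, let $\kappa(w)$ be the least positive integer outside $\{\kappa(w'):w'\in P(w)\}$. Then $\kappa(w)\le\Delta Q+1$. Give the vertex $u$ the colour
$$\chi(u)=\{(\kappa(u\wedge v),\ \text{the letter of }u\text{ after }u\wedge v):\ (u,v)\in E\}.$$
There are finitely many possible colours.

*It is proper.* Let $(u,v)$ be an edge and let $w=u\wedge v$. Let $\sigma\ne\tau$ be the letters that follow $w$ in $u$ and in $v$. Then $(\kappa(w),\tau)\in\chi(v)$.

If this pair were in $\chi(u)$, it would come from a prefix $w'=u\wedge v'$ with $v'$ adjacent to $u$ and $\kappa(w')=\kappa(w)$. We have $w'\ne w$ because $\sigma\ne\tau$. Both are prefixes of $u$, so the shorter belongs to $P$ of the longer. This contradicts the definition of $\kappa$. Hence $\chi(u)\ne\chi(v)$.

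*It is regular.* Identify each position of $u$ with the prefix that precedes it. By (F2), the relations "$w'\in P(w)$" and "$w=u\wedge v$ for some neighbour $v$ of $u$" are automatic. By (F3), they are MSO-definable on the positions of $u$.

The values of $\kappa$ give the unique partition of these positions that obeys the rule defining $\kappa$. An MSO formula can guess this partition and check the rule. So each class of $\chi$ is MSO-definable, and hence regular. ∎

## 6 Monomial B-terms

Fix $n\ge0$. By induction on $n$, the term $X=B^nB$ is $\beta$-equal to
$$\lambda y_0\dots y_{n+2}.\ y_0y_1\cdots y_n\,(y_{n+1}y_{n+2}).$$

### 6.1 Forests

A *tree* is a finite rooted tree with ordered children. A *leaf* is a tree with one node, and has height 0. A *forest* is an infinite sequence $(T_1,T_2,\dots)$ of trees, all but finitely many of which are leaves.

Choose $r$ such that $T_j$ is a leaf for all $j>r$. Label the nodes of $T_1,\dots,T_r$ by variables $x_1,\dots,x_\ell$ in preorder. Read a tree $T$ as the term $\overline T$ in which the variable at the root is applied to the terms of its children. The forest *represents*
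$$\lambda x_0x_1\dots x_\ell.\ x_0\,\overline{T_1}\cdots\overline{T_r}.$$
Up to $\eta$-equality, this does not depend on $r$.

Take $r\ge n+3$ and apply this term to $X$. The result reduces to
$$\lambda x_1\dots x_\ell.\ \overline{T_1}\cdots\overline{T_{n+1}}\ (\overline{T_{n+2}}\ \overline{T_{n+3}})\ \overline{T_{n+4}}\cdots\overline{T_r}.$$
So right application of $X$ acts on forests by the following *step*:

1. **Merge.** Make $T_{n+3}$ the last child of the root of $T_{n+2}$.
2. **Pop.** Delete the root of $T_1$, putting its children in its place.

Let $F_0$ be the forest of leaves, which represents the identity, and let $F_{t+1}$ be obtained from $F_t$ by one step. For $t\ge1$, the forest $F_t$ represents the $t$-th term of $X,XX,XXX,\dots$.

**Example 6.1.** Take $n=0$. Write $\circ$ for a leaf, use brackets to list children, and omit trailing leaves. Then
$$F_6=([\circ],[\circ]),\quad F_7=(\circ,[\circ\circ]),\quad F_8=([\circ\circ\circ]),\quad F_9=(\circ,\circ,\circ,[\circ]),\quad F_{10}=F_6.$$

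### 6.2 A weighted closed language

If a forest has $e$ edges, define the *slot* of its tree $T_j$ to be $e+j$. Suppose that the root of $T_1$ has $d$ children. A step creates one edge and deletes $d$, so the next forest has $e+1-d$ edges. Comparing indices before and after the step gives:

- **(S1)** The trees $T_2,\dots,T_{n+2}$ keep their slots. The new edge is created in slot $e+n+2$, which we call the *merge slot*.
- **(S2)** For $j\ge n+3$, the nodes of $T_j$ end up in a tree whose slot is one less than that of $T_j$.
- **(S3)** The children of $T_1$ receive slots at most $e+1$, the former slot of $T_1$.

For $M\ge0$, let $\mathcal C_M$ be the set of forests in which every tree other than a leaf satisfies
$$\text{height}+\text{slot}\le M+n+3.\tag{6.1}$$
It contains $F_0$.

**Lemma 6.2.** If a forest in $\mathcal C_M$ has at most $M$ edges, then the next forest is in $\mathcal C_M$.

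*Proof.* For the trees not involved in the merge, and for the children of $T_1$, neither height nor slot increases.

The merged tree has slot $e+n+2$. Its height is the larger of $\operatorname{height}(T_{n+2})$ and $1+\operatorname{height}(T_{n+3})$. If the first is strictly larger, then (6.1) is inherited from $T_{n+2}$. Otherwise the sum in (6.1) equals $\operatorname{height}(T_{n+3})+e+n+3$. This is at most $M+n+3$, by (6.1) if $T_{n+3}$ is not a leaf, and by $e\le M$ if it is. ∎

### 6.3 Bounding the number of edges

Let $e_t$ be the number of edges of $F_t$.

**Lemma 6.3.** For all $t$, we have $e_t\le(n+2)^{2n+4}$.

*Proof.* We have $e_0=0$, and $e_t$ grows by at most one per step. So it suffices to bound $M+1$ whenever there is a time $t^*$ with $e_{t^*}=M+1$ and $e_t\le M$ for all $t<t^*$. By Lemma 6.2, $F_t\in\mathcal C_M$ for all $t\le t^*$.

For $t<t^*$, call the step from $F_t$ *high* if $e_t\ge M-n$, that is, if its merge slot is at least $M+2$. Call it *low* otherwise.

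*There is a long run of high steps.* Every tree of $F_{t^*}$ has slot at least $M+2$. Follow an edge of $F_{t^*}$ from its creation. By (S1)–(S3), the slot of the tree containing it never increases. So the edge was created by a high step, in a slot between $M+2$ and $M+n+2$.

Each later low step has merge slot at most $M+1$, and so lowers the slot of this edge by one, by (S2). There are therefore at most $n$ low steps between the creation of the edge and time $t^*$.

Apply this to the oldest of the $M+1$ edges of $F_{t^*}$. From its creation to time $t^*$, there are at least $M+1$ high steps and at most $n$ low steps. Hence some run of consecutive high steps has length at least $(M+1)/(n+1)$.

*Every run of high steps is short.* At the start of such a run, $T_1$ has slot at least $M-n+1$. So at most $n+1$ trees have slot at most $M+1$. Call them the *initial trees*. By (6.1), each has height at most $2n+2$.

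During the run, all merge slots are at least $M+2$. So no merge modifies a tree in a slot at most $M+1$, and no other tree enters those slots. Every step of the run pops a root in slot $e_t+1\le M+1$. The popped nodes are therefore distinct nodes of the initial trees, each popped after all its ancestors.

Suppose that a node with $d$ children is popped at a step $t$ other than the last of the run. The next step is high, so $e_t+1-d\ge M-n$. As $e_t\le M$, this gives $d\le n+1$. Thus every proper ancestor of a popped node has at most $n+1$ children. The length of the run is at most
$$(n+1)\sum_{i=0}^{2n+2}(n+1)^i\ \le\ (n+1)(n+2)^{2n+2}.$$

Combining the two estimates gives $M+1\le(n+1)^2(n+2)^{2n+2}\le(n+2)^{2n+4}$. ∎

## 7 Results

**Proof of Theorem 1.2.** Let $G_{\mathcal M}=G(\mathcal S_{\mathcal M})$. By Section 4.1, this graph is automatic and computable from $\mathcal M$, and its edges preserve length. It is bipartite by Lemma 3.3(1) and Lemma 4.1.

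If $\mathcal M$ halts, Lemma 3.3(2) gives a finite certificate. Finite languages are star-free, so Lemma 4.1 gives a star-free 2-colouring. If $\mathcal M$ does not halt, Lemma 3.3(3) and Theorem 4.3 show that there is no regular colouring. ∎

**Proof of Theorem 1.1.** One can enumerate the recognisable relations and test each against the two given automatic relations. So the problem is in $\Sigma^0_1$.

By Theorem 1.2 and Lemma 2.1, the edge relation of $G_{\mathcal M}$ is separable from the identity if and only if $\mathcal M$ halts from the blank tape. This is a many-one reduction from a $\Sigma^0_1$-complete problem. ∎

**Proof of Theorem 1.3.** Lemma 5.1 gives a regular colouring, with classes $K_1,\dots,K_r$. Treat these classes in order. Give each vertex of $K_i$ the least colour in $\{1,\dots,\Delta+1\}$ that has not been given to any of its neighbours in $K_1\cup\dots\cup K_{i-1}$. The result is a proper colouring. By induction on $i$ and (F2), its classes are regular. ∎

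**Proof of Theorem 1.4.** Put $N=(n+2)^{2n+4}$. By Lemma 6.3, every $F_t$ has at most $N$ edges. By Lemma 6.2, every $F_t$ lies in $\mathcal C_N$, so its trees $T_j$ with $j>N+n+2$ are leaves.

Only finitely many forests have both properties. Hence $F_t=F_{t'}$ for some $1\le t<t'$, and the corresponding terms of $X,XX,XXX,\dots$ are $\beta\eta$-equal. ∎
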